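# A short proof of the categorified monodromy equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascaleff, Pavia and Sibilla proved that local systems of presentable $(\infty,n)$-categories on a pointed $n$-connected space $X$ are iterated modules over $\Omega^{n+1}X$. We give a short proof, over any presentably symmetric monoidal base and as an equivalence of $(\infty,n+1)$-categories. We compare two universal properties once, with coefficients in spaces, and carry the result to every categorical level by extension of scalars. The argument uses neither the classical monodromy equivalence nor ambidexterity for higher categories.

## Introduction

A local system on a pointed connected space $X$ is determined by its stalk and by the action of loops on that stalk. For coefficients in a presentable category $\mathcal C$, this is the monodromy equivalence

$$\operatorname{Fun}(X,\mathcal C)\simeq \operatorname{LMod}_{\Omega X}(\mathcal C) \tag{I.0.1}$$

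of [BP23, Lemma 3.9]. When the stalk is itself a category, $2$-spheres in $X$ act by automorphisms of its identity functor. Teleman [Tel14, Theorem 2.5] proposed that this second action determines the local system when $X$ is simply connected. Pascaleff, Pavia and Sibilla [PPS25] proved this and extended it to the presentable $n$-categories of Stefanich [Ste20]. The purpose of this paper is to simplify the proof of their theorem.

### I.1. Main results

Fix a presentably symmetric monoidal category $\mathcal A$. Let $\mathcal V_k$ be the category of presentable $\mathcal A$-linear $k$-categories, and let $\mathbf 1_k$ be its unit. Thus $\mathcal V_0=\mathcal A$ and $\mathbf 1_{k+1}=\mathcal V_k$. Starting from the group algebra of $\Omega^{n+1}X$, form the iterated module categories

$$R_0=\mathbf 1_0[\Omega^{n+1}X],\qquad R_{k+1}=\operatorname{LMod}_{R_k}(\mathcal V_k).$$

In the following statement, boldface denotes $(n+1)$-categorical enhancements. They are recalled in Section 2.1.

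**Theorem A** (Theorem 2.2.1). *Let $n\geqslant1$ and let $X$ be a pointed $n$-connected space. There are equivalences of $(n+1)$-categories*

$$\mathbf{Fun}(X,\mathbf V_n)\simeq\mathbf{LMod}_{\Omega X}(\mathbf V_n)\simeq\mathbf{LMod}_{R_n}(\mathbf V_n).$$

This is [PPS25, Theorem 3.2.24]. Taking $\mathcal A$ to be the category of spaces gives Theorem B of that paper. We deduce it from the following $1$-categorical statement, in which $\mathcal V[Y]$ is the colimit of the constant $Y$-shaped diagram with value $\mathcal V$.

**Theorem B** (Proposition 1.2.1). *Let $\mathcal V$ be a cocompletely symmetric monoidal category. There is an equivalence of $\mathcal V$-modules*

$$\operatorname{LMod}_{\mathbf 1[\Omega Y]}(\mathcal V)\simeq\mathcal V[Y],$$

*natural and symmetric monoidal in the pointed connected space $Y$.*

For $\mathcal V=\mathcal V_k$ the right-hand side is $\mathbf 1_{k+1}[Y]$, so the formula can be iterated. After $n$ steps it gives $R_n\simeq\mathbf 1_n[\Omega X]$. Local systems enter only at the end, through the duality between left and right modules.

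The plan of trading one loop for one categorical level is that of [PPS25]. Their induction passes through categories of local systems at every stage. These are limits, and they are compared with colimits by Stefanich's theorem on passage to adjoints [Ste20, Theorem 5.5.14]. Working with colimits throughout removes this comparison. Three other parts of their proof also disappear:

- the extension of (I.0.1) to cocomplete categories by presentable approximation;
- the verification of naturality along a chain of six equivalences;
- the construction of closed monoidal structures on modules over bialgebras, used to compare enrichments.

Theorem B has close precedents. For presentable coefficients it is due to Ben-Moshe, Carmeli, Schlank and Yanovski [BMCSY23, §A.2], and the idea of obtaining monoidality from cartesian structures appears there. They start from the objectwise equivalence and use a rigidity lemma for the category of pointed connected spaces. We need neither, because we compare corepresented functors. That method is used for commutative group algebras in [BCSY22, §5] and for monoids in spaces by Lehner [Leh24, §3]. Our contribution is to combine these two ideas and to reduce all of Theorem A to the resulting statement over spaces.

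### Notations and conventions

- "Category" means $(\infty,1)$-category, and "$n$-category" means $(\infty,n)$-category. We fix nested universes of small, large and very large sets. The least large cardinal is $\kappa_0$.
- $\mathcal S$ is the category of small spaces and $\mathcal S_*^{\geqslant1}$ is that of pointed connected spaces. Both carry the cartesian monoidal structure. The maximal subgroupoid of $\mathcal C$ is $\mathcal C^\simeq$.
- $\widehat{\mathrm{Cat}}{}^{\mathrm{rex}}$ is the category of large categories with small colimits and functors preserving them. It carries Lurie's tensor product, with unit $\mathcal S$. Its full subcategory $\mathrm{Pr}^{\mathrm L}$ of presentable categories is closed under tensor products and small colimits. We write $\mathrm{Pr}^{\mathrm L}_*=(\mathrm{Pr}^{\mathrm L})_{\mathcal S/}$ for presentable categories with a chosen object.
- A *cocompletely symmetric monoidal category* is a commutative algebra $\mathcal V$ in $\widehat{\mathrm{Cat}}{}^{\mathrm{rex}}$. We put $\operatorname{Mod}_{\mathcal V}=\operatorname{Mod}_{\mathcal V}(\widehat{\mathrm{Cat}}{}^{\mathrm{rex}})$. Limits in $\operatorname{Mod}_{\mathcal V}$ are computed on underlying categories.
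- For an object $v$ and a space $Y$, put $v[Y]=\operatorname{colim}_Yv$. Then $\mathbf 1[-]$ is the unique colimit-preserving symmetric monoidal functor $\mathcal S\to\mathcal V$, and likewise for $\mathcal V[-]\colon\mathcal S\to\operatorname{Mod}_{\mathcal V}$. Spaces act on $\mathcal V$ through $\mathbf 1[-]$, so $\operatorname{LMod}_G(\mathcal V)=\operatorname{LMod}_{\mathbf 1[G]}(\mathcal V)$ for a monoid $G$.
- We identify $\mathbb E_{j+1}$-algebras with $\mathbb E_j$-algebras in associative algebras [HA, Theorem 5.1.2.2]. The $\mathbb E_{j+1}$-monoid $\Omega^{j+1}X$ is then the image of the $\mathbb E_j$-monoid $\Omega^jX$ under the product-preserving functor $\Omega\colon\mathcal S_*\to\operatorname{Alg}(\mathcal S)$.

## 1. Loop space representations with cocomplete coefficients

This section is entirely $1$-categorical. After listing the general facts we need, we prove Theorem B and dualize it to describe local systems. Throughout, $\mathcal V$ is a cocompletely symmetric monoidal category.

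### 1.1. Preliminaries on monoids and modules

We use the following results of [HA]. The third is applied in the large universe.

**(F1) Loop spaces** [HA, Theorem 5.2.6.10]. The functor $\Omega$ identifies $\mathcal S_*^{\geqslant1}$ with the full subcategory of grouplike objects of $\operatorname{Alg}(\mathcal S)$.

**(F2) Cartesian structures** [HA, Corollary 2.4.1.9]. Between cartesian monoidal categories, forgetting structure identifies the space of symmetric monoidal functors with the space of functors preserving finite products.

**(F3) Tensor products** [HA, Theorem 4.8.5.16]. Consider pairs $(\mathcal W,R)$ with $\mathcal W\in\operatorname{Alg}(\widehat{\mathrm{Cat}}{}^{\mathrm{rex}})$ and $R\in\operatorname{Alg}(\mathcal W)$. The functor

$$(\mathcal W,R)\longmapsto(\mathcal W,\operatorname{RMod}_R(\mathcal W)),$$

with values in pairs consisting of a monoidal category and a module over it, is symmetric monoidal for the external tensor products. On fibers over $\mathcal V$ it gives a symmetric monoidal functor $\operatorname{Alg}(\mathcal V)\to\operatorname{Mod}_{\mathcal V}$.

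**(F4) Endomorphisms** [HA, Theorem 4.8.5.11 and Remark 4.8.5.12]. The functor

$$\operatorname{Alg}(\mathcal S)\longrightarrow\mathrm{Pr}^{\mathrm L}_*,\qquad G\longmapsto(\operatorname{RMod}_G(\mathcal S),G)$$

is fully faithful. Its right adjoint sends $(\mathcal C,c)$ to the monoid $\operatorname{End}_{\mathcal C}(c)$.

**(F5) Duality** [HA, Remark 4.8.4.8]. For a monoid $G$, the pairing $-\otimes_G-$ exhibits $\operatorname{RMod}_G(\mathcal S)$ and $\operatorname{LMod}_G(\mathcal S)$ as dual objects of $\mathrm{Pr}^{\mathrm L}$.

Left modules are right modules over the reversed algebra. Hence (F3) and the full faithfulness in (F4) also hold for left modules.

The pair $(\mathcal V,\mathbf 1[G])$ is the tensor product of the commutative algebra $(\mathcal V,\mathbf 1)$ with $(\mathcal S,G)$. So (F3) gives an equivalence of $\mathcal V$-modules

$$\operatorname{LMod}_{\mathbf 1[G]}(\mathcal V)\simeq\mathcal V\otimes\operatorname{LMod}_G(\mathcal S), \tag{1.1.1}$$

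natural and symmetric monoidal in $G\in\operatorname{Alg}(\mathcal S)$.

### 1.2. Naturality and monoidality

**Proposition 1.2.1.** *The symmetric monoidal functors $\mathcal S_*^{\geqslant1}\to\operatorname{Mod}_{\mathcal V}$ given by*

$$Y\longmapsto\operatorname{LMod}_{\mathbf 1[\Omega Y]}(\mathcal V)\qquad\text{and}\qquad Y\longmapsto\mathcal V[Y]$$

*are equivalent. In particular, their values on a connected $\mathbb E_j$-monoid are equivalent $\mathbb E_j$-algebras in $\operatorname{Mod}_{\mathcal V}$.*

We first construct a natural equivalence for $\mathcal V=\mathcal S$. In that case monoidality will be automatic.

**Lemma 1.2.2.** *There are equivalences in $\mathrm{Pr}^{\mathrm L}_*$, natural in $Y\in\mathcal S_*^{\geqslant1}$,*

$$\mathcal S[Y]\simeq\operatorname{RMod}_{\Omega Y}(\mathcal S)\simeq\operatorname{LMod}_{\Omega Y}(\mathcal S).$$

*Proof.* Let $(\mathcal C,c)\in\mathrm{Pr}^{\mathrm L}_*$, and let $Z$ be the component of $c$ in $\mathcal C^\simeq$. It is essentially small because $\mathcal C$ is locally small. Naturally in $Y$ and $(\mathcal C,c)$, we have

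$$
\begin{aligned}
\operatorname{Map}_{\mathrm{Pr}^{\mathrm L}_*}(\mathcal S[Y],\mathcal C)
&\overset{(a)}{\simeq}\operatorname{Map}_{\mathcal S_*}(Y,Z)\\
&\overset{(b)}{\simeq}\operatorname{Map}_{\operatorname{Alg}(\mathcal S)}(\Omega Y,\Omega Z)\\
&\overset{(c)}{\simeq}\operatorname{Map}_{\operatorname{Alg}(\mathcal S)}(\Omega Y,\operatorname{End}_{\mathcal C}(c))\\
&\overset{(d)}{\simeq}\operatorname{Map}_{\mathrm{Pr}^{\mathrm L}_*}(\operatorname{RMod}_{\Omega Y}(\mathcal S),\mathcal C).
\end{aligned}
$$

For $(a)$, use $\mathcal S[Y]=\operatorname{colim}_Y\mathcal S$, the equivalence $\operatorname{Map}_{\mathrm{Pr}^{\mathrm L}}(\mathcal S,\mathcal C)\simeq\mathcal C^\simeq$, and the connectedness of $Y$. Step $(b)$ is (F1). Step $(c)$ holds because $\Omega Y$ is grouplike and $\Omega Z=\operatorname{Aut}_{\mathcal C}(c)$ is the union of the invertible components of $\operatorname{End}_{\mathcal C}(c)$. Step $(d)$ is (F4). The Yoneda lemma now gives the first equivalence, naturally in $Y$.

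The second is induced by reversal of loops, $\Omega Y\simeq(\Omega Y)^{\mathrm{rev}}$. This is a natural equivalence of monoids: $\Omega Y$ is defined by the Čech nerve of $*\to Y$, which factors through the functor forgetting the ordering of the objects of $\Delta$. $\square$

*Proof of Proposition 1.2.1.* Consider the symmetric monoidal functors

$$\mathcal S[-]\colon\mathcal S_*^{\geqslant1}\to\mathrm{Pr}^{\mathrm L}_*,\qquad L=\operatorname{LMod}_{(-)}(\mathcal S)\colon\operatorname{Alg}(\mathcal S)\to\mathrm{Pr}^{\mathrm L}_*.$$

In both cases the pointings come from the unit of the source, which is initial. Since $L$ is fully faithful, it is a symmetric monoidal equivalence onto its essential image. By Lemma 1.2.2, the functor $\mathcal S[-]$ lands in this image. Hence there is a symmetric monoidal functor $\omega\colon\mathcal S_*^{\geqslant1}\to\operatorname{Alg}(\mathcal S)$ with a symmetric monoidal equivalence $\mathcal S[-]\simeq L\circ\omega$.

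The same lemma gives $L\circ\omega\simeq L\circ\Omega$ as plain functors, so $\omega\simeq\Omega$ by full faithfulness. The source and target of $\omega$ are cartesian monoidal. By (F2), the equivalence $\omega\simeq\Omega$ therefore lifts to a symmetric monoidal one. This proves the proposition for $\mathcal V=\mathcal S$.

In general, extension of scalars $\mathcal V\otimes-$ is symmetric monoidal and preserves colimits. Together with (1.1.1), this gives symmetric monoidal natural equivalences

$$\operatorname{LMod}_{\mathbf 1[\Omega Y]}(\mathcal V)\simeq\mathcal V\otimes\operatorname{LMod}_{\Omega Y}(\mathcal S)\simeq\mathcal V\otimes\mathcal S[Y]\simeq\mathcal V[Y].$$

The last assertion follows because a connected $\mathbb E_j$-monoid, pointed at its unit, is an $\mathbb E_j$-algebra in $\mathcal S_*^{\geqslant1}$. $\square$

### 1.3. Local systems and duality

**Proposition 1.3.1.** *For a pointed connected space $X$, there is an equivalence of $\mathcal V$-modules*

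$$\operatorname{Fun}(X,\mathcal V)\simeq\operatorname{LMod}_{\mathbf 1[\Omega X]}(\mathcal V)$$

*which identifies the stalk at the base point with the forgetful functor.*

*Proof.* By Lemma 1.2.2 and (F5), $\operatorname{LMod}_{\Omega X}(\mathcal S)$ is dual to $\mathcal S[X]$. Extension of scalars preserves duals, so by (1.1.1) the $\mathcal V$-module $\operatorname{LMod}_{\mathbf 1[\Omega X]}(\mathcal V)$ is dual to $\mathcal V[X]$. Thus, naturally in $\mathcal N\in\operatorname{Mod}_{\mathcal V}$,

$$\operatorname{Map}\bigl(\mathcal N,\operatorname{LMod}_{\mathbf 1[\Omega X]}(\mathcal V)\bigr)\simeq\operatorname{Map}(\operatorname{colim}_X\mathcal N,\mathcal V)\simeq\operatorname{Map}(\mathcal N,\operatorname{lim}_X\mathcal V).$$

The limit $\lim_X\mathcal V$ is $\operatorname{Fun}(X,\mathcal V)$ with the pointwise action, which gives the equivalence.

The base point of $\mathcal S[X]$ corresponds to the free right module $\Omega X$. Hence the stalk of a left module $M$ is $\Omega X\otimes_{\Omega X}M\simeq M$. $\square$

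## 2. Higher monodromy for local systems of $n$-categories

We now recall the objects appearing in Theorem A, and prove it by applying Section 1 to each $\mathcal V_k$ in turn.

### 2.1. Preliminaries on presentable $n$-categories

We use two foundational constructions of Stefanich.

**(S1) Presentable modules** [Ste20, §5.1]. For a cocompletely symmetric monoidal category $\mathcal V$, the category $\operatorname{Mod}_{\mathcal V}$ is $\kappa_0$-compactly generated. Its $\kappa_0$-compact objects form a full symmetric monoidal subcategory $\operatorname{Mod}^{\mathrm{pr}}_{\mathcal V}$, closed under small colimits. This subcategory is again cocompletely symmetric monoidal, and it contains $\operatorname{LMod}_R(\mathcal V)$ for every algebra $R$ in $\mathcal V$.

**Definition 2.1.1.** Put $\mathcal V_0=\mathcal A$ and $\mathcal V_{k+1}=\operatorname{Mod}^{\mathrm{pr}}_{\mathcal V_k}$. When $\mathcal A=\mathcal S$ we write $\mathcal P_k$ for $\mathcal V_k$. The *iterated module categories* of an $\mathbb E_{n+1}$-algebra $R_0$ in $\mathcal A$ are

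$$R_{k+1}=\operatorname{LMod}_{R_k}(\mathcal V_k)\in\operatorname{Alg}_{\mathbb E_{n-k}}(\mathcal V_{k+1}),\qquad 0\leqslant k<n,$$

with the algebra structures supplied by (F3).

**Remark 2.1.2.** For $k\geqslant1$, one can equivalently define $R_{k+1}$ as the category of $\kappa_0$-compact objects among all cocomplete left $R_k$-modules, as in [PPS25]. Indeed, the free modules on objects of $\mathcal V_k$ are $\kappa_0$-compact generators, so the $\kappa_0$-compact modules are their closure under small colimits. This closure lies in $\operatorname{LMod}_{R_k}(\mathcal V_k)$, and it is all of that category by the bar resolution.

**(S2) Realization** [Ste20, Theorem 1.1.2 and §5.3]. For $k\geqslant0$ there is a functor $\psi_{k+1}$ from $\operatorname{Mod}_{\mathcal P_k}$ to large $(k+1)$-categories, with the following description, natural in the module $\mathcal M$. The underlying category of $\psi_{k+1}\mathcal M$ is $\mathcal M$. For $k\geqslant1$, its morphism $k$-categories are $\psi_k\underline{\operatorname{Hom}}_{\mathcal M}(a,b)$, where $\underline{\operatorname{Hom}}_{\mathcal M}(a,b)\in\operatorname{Mod}_{\mathcal P_{k-1}}$ is characterized by

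$$\operatorname{Map}\bigl(v,\underline{\operatorname{Hom}}_{\mathcal M}(a,b)\bigr)\simeq\operatorname{Map}_{\mathcal M}(v\otimes a,b),\qquad v\in\mathcal P_k. \tag{2.1.3}$$

**Definition 2.1.4.** Regard $\mathcal V_n$-modules as $\mathcal P_n$-modules through the functor $\mathcal P_n\to\mathcal V_n$ induced by $\mathcal S\to\mathcal A$. For an algebra $R$ in $\mathcal V_n$, or a monoid $R$ in spaces, put

$$\mathbf V_n=\psi_{n+1}\mathcal V_n,\qquad\mathbf{LMod}_R(\mathbf V_n)=\psi_{n+1}\operatorname{LMod}_R(\mathcal V_n).$$

The $(n+1)$-category of *local systems* on $X$ is $\mathbf{Fun}(X,\mathbf V_n)$, the internal mapping object in $(n+1)$-categories.

These are the objects of [PPS25, §3.2], where the enrichments are likewise induced by tensoring with objects of $\mathcal V_n$. In that paper $\mathcal V_n$ is written $\operatorname{Lin}_{\mathcal A}\mathrm{Pr}^{\mathrm L}_{(\infty,n)}$, and $\mathbf{Fun}(X,\mathbf V_n)$ is written $(n+1)\mathbf{LocSysCat}^n(X;\mathcal A)$. The algebra $R_n$ is written $n\mathbf{LMod}^{n-1}_{R_0}(\mathcal A)$.

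**Warning 2.1.5.** Aoki [Aok25] has shown that $\mathcal P_2$ does not have all small limits, and that the objects in (2.1.3) need not be presentable. This does not affect the argument, because limits and morphism objects are always formed among all cocomplete modules.

### 2.2. Iterated modules and iterated loop spaces

**Theorem 2.2.1.** *Let $n\geqslant1$, let $X$ be a pointed $n$-connected space, and let $\mathcal A$ be a presentably symmetric monoidal category. Let $R_n$ be the $n$-th iterated module category of $R_0=\mathbf 1_0[\Omega^{n+1}X]$. There are equivalences of $(n+1)$-categories*

$$\mathbf{Fun}(X,\mathbf V_n)\simeq\mathbf{LMod}_{\Omega X}(\mathbf V_n)\simeq\mathbf{LMod}_{R_n}(\mathbf V_n),$$

*under which the stalk at the base point corresponds to the forgetful functors.*

We shall construct equivalences of $\mathcal V_n$-modules and apply $\psi_{n+1}$. The next lemma serves only to identify the realization of the first term.

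**Lemma 2.2.2.** *Each functor $\psi_{k+1}$ preserves small limits.*

*Proof.* Let $\mathcal M=\lim_i\mathcal M_i$ in $\operatorname{Mod}_{\mathcal P_k}$. The comparison functor

$$\psi_{k+1}\mathcal M\longrightarrow\operatorname{lim}_i\psi_{k+1}\mathcal M_i$$

is an equivalence on underlying categories. This settles the case $k=0$, and gives essential surjectivity in general.

Let $k\geqslant1$, and let $a,b\in\mathcal M$ have images $a_i,b_i\in\mathcal M_i$. For $v\in\mathcal P_k$ we have

$$\operatorname{Map}_{\mathcal M}(v\otimes a,b)\simeq\operatorname{lim}_i\operatorname{Map}_{\mathcal M_i}(v\otimes a_i,b_i).$$

Since $\mathcal P_k$ generates $\operatorname{Mod}_{\mathcal P_{k-1}}$, formula (2.1.3) shows that

$$\underline{\operatorname{Hom}}_{\mathcal M}(a,b)\longrightarrow\operatorname{lim}_i\underline{\operatorname{Hom}}_{\mathcal M_i}(a_i,b_i)$$

is an equivalence. By induction, $\psi_k$ preserves this limit. Morphism $k$-categories in a limit of $(k+1)$-categories are the limits of the morphism $k$-categories, so the comparison functor is fully faithful. $\square$

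*Proof of Theorem 2.2.1.* We claim that, for $0\leqslant k\leqslant n$,

$$R_k\simeq\mathbf 1_k[\Omega^{n+1-k}X]\quad\text{in }\operatorname{Alg}_{\mathbb E_{n+1-k}}(\mathcal V_k). \tag{2.2.3}$$

For $k=0$ this is the definition. Suppose it holds for some $k<n$. The $\mathbb E_{n-k}$-monoid $Y=\Omega^{n-k}X$ is connected, since $\pi_{n-k}(X)=0$. Proposition 1.2.1 therefore gives equivalences of $\mathbb E_{n-k}$-algebras

$$R_{k+1}\simeq\operatorname{LMod}_{\mathbf 1_k[\Omega Y]}(\mathcal V_k)\simeq\mathcal V_k[Y]\simeq\mathbf 1_{k+1}[Y].$$

The last one holds because the full inclusion $\mathcal V_{k+1}\subseteq\operatorname{Mod}_{\mathcal V_k}$ is symmetric monoidal and preserves small colimits. This proves (2.2.3).

Since $X$ is connected, Proposition 1.3.1 and the case $k=n$ of (2.2.3) give equivalences of $\mathcal V_n$-modules

$$\operatorname{Fun}(X,\mathcal V_n)\simeq\operatorname{LMod}_{\mathbf 1_n[\Omega X]}(\mathcal V_n)\simeq\operatorname{LMod}_{R_n}(\mathcal V_n).$$

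The first identifies the stalk with the forgetful functor. The second is restriction along an equivalence of algebras, so it commutes with the forgetful functors.

Now apply $\psi_{n+1}$. The second and third terms become $\mathbf{LMod}_{\Omega X}(\mathbf V_n)$ and $\mathbf{LMod}_{R_n}(\mathbf V_n)$ by definition. For the first term, restriction of scalars preserves limits, so Lemma 2.2.2 and the formula $X\simeq\operatorname{colim}_X*$ give

$$\psi_{n+1}\operatorname{Fun}(X,\mathcal V_n)\simeq\psi_{n+1}(\operatorname{lim}_X\mathcal V_n)\simeq\operatorname{lim}_X\mathbf V_n\simeq\mathbf{Fun}(X,\mathbf V_n),$$

compatibly with evaluation at the base point. $\square$
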